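\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\def \CO{\mathcal{O}}
\def \CR{\mathcal{R}}
\def \eps{\varepsilon}
\def \F{{\mathbb F}}
\def \Ga{\Gamma}
\def \GL{\operatorname{GL}}
\def \Hom{\operatorname{Hom}}
\def \m{{\mathfrak m}}
\def \Orth{\operatorname{O}}
\def \p{{\mathfrak p}}
\def \ph{\varphi}
\def \q{{\mathfrak q}}
\def \Sp{\operatorname{Sp}}
\def \spec{\operatorname{spec}}
\def \Z{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\pagestyle{myheadings} \markright{GLOBAL SECTIONS OF CONGRUENCE SCHEMES}

\title{Global sections of congruence schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Deitmar's theorem on the structure sheaf of a congruence spectrum is given a
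short proof, which identifies the global sections with an explicit subset of
the universal ring. This description also shows that the identity
$\Ga\Ga A=\Ga A$ is false, and what holds in its place.

\section*{Introduction}

In \cite{Dei}, Anton Deitmar builds a scheme theory from prime congruences,
taking up a suggestion of \cite{KOW}. Its algebraic objects are sesquiads,
which include both monoids and rings. The declared aim of that paper is the
construction of a structure sheaf, so we regard its Theorem 2.4.5 as the main
theorem. It says that the sheaf has the expected stalks, that the global
sections $\Ga A$ lie between the sesquiad $A$ and its universal ring $R_A$, and
that morphisms extend uniquely to global sections. We know of no proof besides
the original one. The sequel \cite{Dei2} takes the sheaf as given, the spectra
of \cite{Lor1} are made of ideals, and \cite{LR} studies congruence spaces from
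the topological side.

Here we prove this theorem in full (Theorem \ref{main}). One partition of
unity, carried out on the congruence spectrum itself, gives
$$
\Ga A=\{r\in R_A:\ r/1\in A_E\text{ for every prime congruence }E\},
$$
and the assertions about global sections are read off from this formula. The
proof is contained in Sections \ref{specdef} and \ref{sheaf}. The only result
it quotes is that the radical of an ideal is an intersection of prime ideals.
Even the classical theorem for rings is a special case and not an input. The
partition of unity imitates Grothendieck's proof of that theorem, see
\cite[II.2.2]{Har}. Section \ref{relation} compares the two proofs and lists
what we take from \cite{Dei}.

As \cite{Dei} does not single out a main theorem by name, we also deal with
four other results that might claim the title. The existence of Tits models
(Theorem 3.5.2 there) receives a short proof, valid for all Chevalley groups.
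The identity $\Ga\Ga A=\Ga A$ (Theorem 2.5.1), the theorem on affines (Theorem
3.2.1) and the adjunction for base change (Theorem 3.4.1) are false as stated.
For these three we give counterexamples and prove corrected statements. The
last two corrections use a different notion of local morphism.

{\small
\tableofcontents
}

\section{Sesquiads}
\subsection{Definition}
Rings are commutative and unital.

\begin{definition}
A \emph{sesquiad} is a multiplicative submonoid $A$ of a ring $R_A$, which
contains $0$ and spans $R_A$ over $\Z$. A \emph{morphism} $A\to B$ is a ring
homomorphism $R_A\to R_B$ which takes $A$ into $B$.
\end{definition}

This is the form of the definition in \cite[Section 1.5]{Dei} and in
\cite{Dei2}. The first definition in \cite{Dei} records only the monoid $A$ and
the relations $\sum k_ja_j=a$, with $k_j\in\Z$, which hold among its elements.
The two amount to the same. Indeed, a monoid morphism which respects these
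relations respects those with $a=0$, so it has a unique linear extension to
$R_A$, and this is a ring homomorphism. In particular, $R_A$ is the
\emph{universal ring} of $A$.

A submonoid of any ring, if it contains $0$, is viewed as a sesquiad in the
subring it spans. A ring is a sesquiad with $A=R_A$. We write $\F_1$ for
$\{0,1\}\subset\Z$.

\subsection{Ideals and congruences}
A \emph{congruence} on $A$ is the equivalence relation ``$\ph(a)=\ph(b)$''
given by some morphism $\ph$. So the congruences are the relations
$$
a\sim_{E_J}b\quad\Leftrightarrow\quad a-b\in J,
$$
where $J$ runs through the ideals of $R_A$. We put $\Delta=E_{(0)}$. A
congruence is \emph{prime} if $0\nsim1$ and if $ac\sim bc$ implies $a\sim b$ or
$c\sim0$. For a prime ideal $\p$, the congruence $E_\p$ is prime. For a
morphism $\ph:A\to B$ and a prime congruence $F$ on $B$, the relation
$\ph(a)\sim_F\ph(b)$ is a prime congruence on $A$, written $\ph^*F$.

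\section{Spectrum}
\subsection{Definition}\label{specdef}
Fix a sesquiad $A$ and write $R=R_A$. The space, the localizations and the
sheaves defined below are those of \cite{Dei}.

\begin{definition}
The set $X=\spec_cA$ of prime congruences carries the topology whose
\emph{basic sets} are
$$
U=\{E\in X:\ a_1\nsim_Eb_1,\dots,a_n\nsim_Eb_n\},\qquad a_j,b_j\in A,\quad n\ge0.
$$
A basic set is always given together with such a presentation, and we call
$d=\prod_j(a_j-b_j)$ its \emph{product}.

For $E\in X$ let $S_E\subset R$ be the monoid generated by the differences
$a-b$ of elements of $A$ with $a\nsim_E0$, $a\nsim_Eb$ and $b\nsim_E1$. The
\emph{localization} of $A$ at $E$ is the sesquiad
$$
A_E=\{a/f:\ a\in A,\ f\in S_E\}\ \subset\ S_E^{-1}R.
$$
\end{definition}

\begin{lemma}\label{basic}
Let $U$ be a basic set with product $d$.
\begin{enumerate}[\rm (a)]
\item If $E\in U$, then $d$ or $-d$ lies in $S_E$.
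If $E_J\in X\smallsetminus U$, then $d\in J$.
\item A prime ideal $\p$ is disjoint from $S_{E_\p}$, and $E_\p\in U$ if and
only if $d\notin\p$.
\item If $f\in S_E$, then $f\in S_F$ for all $F$ in a neighborhood of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a\nsim_Eb$. If $a\sim_E0$ or $b\sim_E1$, then $b\nsim_E0$ and
$a\nsim_E1$. So one of $a-b$ and $b-a$ is a generator of $S_E$. If
$E_J\notin U$, then a factor of $d$ lies in $J$.
Part (b) holds because a product avoids $\p$ exactly when its factors do.
For (c), a factorization of $f$ into generators involves finitely many
conditions $a\nsim b$, and these define an open set.
\end{proof}

\subsection{Structure sheaf}\label{sheaf}

\begin{definition}
For open $U\subset X$ let $\CR(U)$ be the ring of those
$s\in\prod_{E\in U}S_E^{-1}R$ which are locally fractions: $U$ is covered by
open sets $V$ on which $s=x/f$ with $x\in R$ and $f\in\bigcap_{F\in V}S_F$.
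Let $\CO(U)\subset\CR(U)$ be the sesquiad of those $s$ for which the numerators
$x$ can be taken in $A$. We put $\Ga A=\CO(X)$.
\end{definition}

\begin{lemma}\label{glue}
The map $R\to\CR(X)$, $r\mapsto r/1$, is an isomorphism.
\end{lemma}

\begin{proof}
Let $U$ be basic with product $d$, and let $x\in R$. Then
\begin{equation}\label{kill}
x/1=0\text{ on }U\quad\Rightarrow\quad d^Nx=0\text{ for some }N.
\end{equation}
For if no power of $d$ kills $x$, some prime ideal $\p$ contains the
annihilator of $x$ but not $d$. By Lemma \ref{basic}(b), $E_\p$ lies in $U$ and
no element of $S_{E_\p}$ kills $x$, so $x/1\ne0$ at $E_\p$. The case $U=X$,
$d=1$ of \eqref{kill} is the injectivity.

Let $s\in\CR(X)$. If $s=x/f$ on a basic neighborhood of $E$, we append the
factors of $f\in S_E$ to the presentation of this neighborhood, so that $f$
divides its product. Hence $X$ is covered by basic sets $U_i$ with products
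$d_i$, such that $d_is=x_i/1$ on $U_i$ for some $x_i\in R$. By Lemma
\ref{basic}(b) no prime ideal contains all $d_i$, so finitely many
$d_1,\dots,d_n$ generate the unit ideal. By Lemma \ref{basic}(a) the sets
$U_1,\dots,U_n$ cover $X$. From \eqref{kill}, applied to $U_i\cap U_j$, we get
an $N$ with
$$
(d_id_j)^N(d_jx_i-d_ix_j)=0,\qquad 1\le i,j\le n.
$$
Write $1=\sum_ic_id_i^{N+1}$ with $c_i\in R$ and put $r=\sum_ic_id_i^Nx_i$.
Then
$$
d_j^{N+1}r=\sum_ic_id_i^{N+1}d_j^Nx_j=d_j^Nx_j.
$$
As $d_j$ is invertible on $U_j$ by Lemma \ref{basic}(a), we have $r/1=s$ on
every $U_j$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.4.5]{Dei}}]\label{main}
Let $A$ and $B$ be sesquiads.
\begin{enumerate}[\rm (a)]
\item $\CO$ is a sheaf of sesquiads on $\spec_cA$.
\item Evaluation at $E$ is an isomorphism of the stalk $\CO_E$ with $A_E$.
\item There are inclusions of subsesquiads $A\subset\Ga A\subset R_A$, and
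$R_{\Ga A}=R_A$. More precisely,
\begin{equation}\label{formula}
\Ga A=\{r\in R_A:\ r/1\in A_E\text{ for all }E\in\spec_cA\}.
\end{equation}
\item Each morphism $\ph:A\to B$ has exactly one extension to a morphism
$\ph_\Ga:\Ga A\to\Ga B$.
\item The map $\ph\mapsto\ph_\Ga$ is a bijection, natural in $A$ and $B$, from
$\Hom(A,B)$ to the set of morphisms $\Ga A\to\Ga B$ which take $A$ into $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Both $\CR$ and $\CO$ consist of functions subject to a local condition. So
$\CR$ is a sheaf of rings and $\CO$ is a subsheaf of monoids. A morphism from a
sesquiad $T$ to $\CO(U)$ is a ring homomorphism $R_T\to\CR(U)$ taking $T$ into
$\CO(U)$, so such morphisms glue as well.

(b) By Lemma \ref{basic}(c), every fraction $x/f\in S_E^{-1}R$ defines a
section of $\CR$ near $E$. Two fractions which agree at $E$ satisfy
$h(xf'-x'f)=0$ for some $h\in S_E$, so by the same lemma they agree near $E$.
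Thus evaluation is a ring isomorphism $\CR_E\to S_E^{-1}R$. It carries the
subsesquiad $\CO_E$ onto $A_E$.

(c) By the proof of (b), a section of $\CR$ belongs to $\CO$ exactly if its
value at each point $E$ lies in $A_E$. With Lemma \ref{glue} this is
\eqref{formula}. The right hand side contains $A$, so it spans $R_A$.

(d) Let $r\in\Ga A$, let $F\in\spec_cB$ and put $E=\ph^*F$. Then $\ph$ maps the
generators of $S_E$ to generators of $S_F$. From $r/1=a/f\in A_E$ we get
$\ph(r)/1=\ph(a)/\ph(f)\in B_F$. So the ring homomorphism $\ph:R_A\to R_B$
itself takes $\Ga A$ into $\Ga B$. It is the only extension, as $A$ spans
$R_{\Ga A}$.

(e) By (c) and (d), both sets consist of all ring homomorphisms $R_A\to R_B$
taking $A$ into $B$, and the map between them is the identity.
\end{proof}

\subsection{$\Ga\Ga A\ne\Ga A$}
A sesquiad is \emph{conservative} if $\Ga A=A$. Theorem 2.5.1 of \cite{Dei}
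asserts that $\Ga A$ is always conservative.

\begin{example}\label{ex17}
Let $A=\{0,\pm1\}\subset\F_{17}$. A sesquiad whose ring is a field has the
single prime congruence $\Delta$, so its global sections form the localization
at $\Delta$. Here $S_\Delta$ is generated by $-1$ and $2=1-(-1)$. Since
$2^4=-1$, we find
$$
\Ga A=\{0,\pm1,\pm2,\pm4,\pm8\}.
$$
For the sesquiad $\Ga A$, the difference $3=2-(-1)$ is a permitted denominator.
So $6=1/3$ lies in $\Ga\Ga A$ but not in $\Ga A$.
\end{example}

The argument in \cite{Dei} fails where the evaluation map $\Ga A\to A_E$ is
extended to a localization of $\Ga A$. That localization inverts differences of
elements of $\Ga A$, and their inverses need not lie in $A_E$. The identity
fails even for monoids with trivial addition.

\begin{example}\label{exeps}
Let $A=\{0,1,\eps\}\subset\Z[\eps]/(\eps^2)$. The only prime congruence $E$ has
$\eps\sim0$, and $S_E$ is generated by $1-\eps$. So
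$\Ga A=\{0,\eps\}\cup\{1+n\eps:n\ge0\}$. The unit $1+\eps$ is a permitted
denominator at every point of $\spec_c\Ga A$. Hence $1-\eps=(1+\eps)^{-1}$ lies
in $\Ga\Ga A$ but not in $\Ga A$.
\end{example}

One has to iterate, and no fixed number of steps suffices.

\begin{theorem}
\begin{enumerate}[\rm (a)]
\item The sesquiad $\Ga^\infty A=\bigcup_n\Ga^nA\subset R_A$ is conservative.
Every morphism from $A$ to a conservative sesquiad extends uniquely to
$\Ga^\infty A$.
\item For every $k\ge0$ there is a sesquiad $A$ such that $\Ga^kA$ is not
conservative.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $C=\Ga^\infty A$, let $r\in\Ga C$ and let $\p$ be a prime ideal of $R$.
By \eqref{formula} there is an equation $h(fr-c)=0$, where $c\in C$ and $f,h$
are products of differences $a-b$ with $a,b\in C$ and $a,\,a-b,\,b-1\notin\p$.
The finitely many elements of $C$ involved lie in some $\Ga^nA$, and the same
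equation serves all primes near $\p$. As $\spec R$ is quasi-compact, one $n$
works for all $\p$. Given a prime congruence $E_J$ on $\Ga^nA$, take the
equation of a prime $\p\supset J$. Its $f$ and $h$ lie in $S_{E_J}$. So
$r\in\Ga^{n+1}A\subset C$. The second claim follows by iterating Theorem
\ref{main}(d).

(b) Let $n=k+2$, let $x_0,\dots,x_n$ be indeterminates and put
$y_i=x_i-x_{i-1}$. Let $R$ be $\Z[x_0,\dots,x_n]$ with all $x_i$ and $y_i$
inverted. Up to sign, its units are the Laurent monomials in the $x_i$ and
$y_i$. With $v_j$ the $x_j$-adic valuation, put
$$
G_m=\{g\in R^\times:\ v_{m+1}(g)=\dots=v_n(g)\},\qquad A_m=G_m\cup\{0\}.
$$
The monoid $A=A_0$ contains $x_0$, all $y_i^{\pm1}$ and $(x_0\cdots x_n)^{-1}$,
so it spans $R$.

We claim that $\Ga A_m\subset A_{m+1}$ for $m<k$. Evaluating $0\ne r\in\Ga A_m$
at $\Delta$ gives $fr\in G_m$ with $f\in S_\Delta$, so all factors of $f$ are
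units. It therefore suffices to show that a unit of the form $1-g$ with
$g\in G_m$ lies in $G_{m+1}$. This follows from
$$
v_j(1-g)=\min(v_n(g),0)\qquad\text{for }j\ge m+2.
$$
The equation is clear if $v_n(g)\ne0$. Otherwise $g$ is, up to sign, a Laurent
monomial in $x_0,\dots,x_m,y_1,\dots,y_n$. On setting $x_j=0$, these linear
forms stay non-zero and pairwise non-proportional. So $g\ne1$ does not
specialize to $1$, and $v_j(1-g)=0$. The claim and Theorem \ref{main}(d) give
$\Ga^kA\subset A_k$, whence $x_n\notin\Ga^kA$.

On the other hand, let $B$ be conservative with $A\subset B\subset R$. If a
unit $u$ is a difference of elements of $B$, then for each $E\in\spec_cB$ one
of $\pm u$ lies in $S_E$. As $-1\in B$, we get $u^{-1}\in\Ga B=B$. Applying
this to $u^{-1}-0$ gives $u\in B$. Now $x_i=x_{i-1}-(-y_i)$ shows inductively
that $x_n\in B$. So $\Ga^kA$ is not conservative.
\end{proof}

\section{Schemes}
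\subsection{Locality}
A \emph{sesquiaded space} is a space with a sheaf of sesquiads, morphisms being
defined as for ringed spaces. It is a \emph{congruence scheme} if it has an open
cover by spaces isomorphic to spectra. For a ring $R$ one has
$S_{E_\p}=R\smallsetminus\p$, so $\spec_cR$ is the usual $\spec R$. In
\cite{Dei} a morphism is \emph{local} if its stalk maps take non-units to
non-units.

\begin{example}
Let $R=\F_2[x,y]/(x,y)^2$ with maximal ideal $\m$, and let
$B=\{0\}\cup(1+\m)$. The five proper ideals $J$ give five distinct prime
congruences. For $J\ne\m$ the monoid $S_{E_J}$ contains an element of $\m$, so
the stalk at $E_J$ is zero. The stalk at $E_\m$ is $B$, and the only
neighborhood of $E_\m$ is the whole space. So $\Ga B=B$, and $\CO(U)=0$ for
every proper open subset $U$.

Interchanging $x$ and $y$ gives a non-trivial homeomorphism of $\spec_cB$.
Paired with the identity of $B$, it is an automorphism of the sesquiaded space,
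hence local, and it acts trivially on global sections. This contradicts the
injectivity in \cite[Theorem 3.2.1(c)]{Dei}. Part (b) of that theorem fails
too, since $\F_1\to B$ induces stalk maps $\F_1\to0$, which are not local.
\end{example}

\begin{example}
Theorem 3.4.1 of \cite{Dei} states that $\Hom(X,Y)\cong\Hom(X_\Z,Y)$ for every
scheme $Y$, where $(\spec_cA)_\Z=\spec R_A$. Take $X=\spec_c\F_1$ and
$Y=\spec\Z$. The right hand side contains the identity. The left hand side is
empty, as there is no morphism of sesquiads $\Z\to\Ga\F_1=\F_1$.
\end{example}

So the adjunction has to be reversed, and a notion of locality is needed for
which $\spec_c$ is a functor. We use a prime system in the sense of Gillam
\cite{Gil}, whose localization of ringed spaces is the pattern for the base
change below.

\begin{definition}
For a point $x$ of a sesquiaded space, let $R_x$ be the universal ring of the
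stalk. A prime ideal of $R_x$ is \emph{new} if it is not the preimage of a
prime ideal of $R_{x'}$ for any $x'\ne x$ with $x\in\overline{\{x'\}}$. A
morphism is \emph{admissible} if its stalk maps pull back new primes to new
primes.
\end{definition}

Admissibility is preserved by composition and can be checked on open covers. In
$\spec_cA$ one has $E\in\overline{\{F\}}$ exactly if $F\subset E$. By Lemma
\ref{basic}(a), the primes of $S_E^{-1}R_A$ are the $\p$ with $E_\p\subset E$.
So the new primes at $E$ are the $\p$ with $E_\p=E$. On a scheme, therefore,
the new primes are the maximal ideals of the local rings, and the admissible
morphisms between schemes are the usual ones.

\subsection{Affines and base change to $\Z$}

\begin{theorem}\label{base}
Consider congruence schemes with admissible morphisms.
\begin{enumerate}[\rm (a)]
\item The assignment $A\mapsto\spec_cA$ is a faithful functor. If $B$ is
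conservative and all its prime congruences come from prime ideals, then
$$
\Hom(A,B)\cong\Hom(\spec_cB,\spec_cA).
$$
\item The inclusion of the full subcategory of schemes has a right adjoint
$X\mapsto X_\Z$, and $(\spec_cA)_\Z=\spec R_A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A morphism $\ph$ gives the continuous map $\ph^*$ and the map
$a/f\mapsto\ph(a)/\ph(f)$ of sheaves. This pair is admissible, as
$\ph^*E_\q=E_{\ph^{-1}\q}$. It induces $\ph_\Ga$ on global sections, so the
functor is faithful.

Let $Y$ be a sesquiaded space in which every $R_y$ has a new prime. Then an
admissible morphism $u:Y\to\spec_cA$ is determined by the map $A\to\CO(Y)$.
Indeed, the latter determines $R_A\to R_y$. If $\p\subset R_A$ is the preimage
of a new prime, then $u(y)=E_\p$, and the stalk map is the unique extension of
$R_A\to R_y$ to the localization. For $Y=\spec_cB$ this proves (a).

(b) If $Y$ is a scheme, every morphism $A\to\CO(Y)$ comes from a unique
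morphism $Y\to\spec R_A$, which we compose with $\spec R_A\to\spec_cA$. By the
previous paragraph, $\spec R_A$ thus represents $Y\mapsto\Hom(Y,\spec_cA)$. For
general $X$, the functor $Y\mapsto\Hom(Y,X)$ is a Zariski sheaf, and an affine
open cover of $X$ gives a cover of it by representable open subfunctors. A
functor with these two properties is representable by a scheme
\cite[Tag 01JJ]{Stacks}.
\end{proof}

\subsection{Tits models}
Let $G$ be a Chevalley group over $\Z$ with split maximal torus $T$ and Weyl
group $W$. Following \cite{Dei}, a \emph{Tits model} of $G$ is a congruence
scheme $X$ with $X_\Z=G$, such that $X(\F_1)=\Hom(\spec_c\F_1,X)$ maps
bijectively onto a set of representatives of $W$ in $N(T)(\Z)$. Neither a group
law on $X$ nor finite generation is required. For models with a group law, in
another category, see \cite{Lor2}.

\begin{theorem}\label{points}
Let $\chi_1,\dots,\chi_m:R\to\Z$ be ring homomorphisms which are pairwise
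distinct modulo every prime number. Then
$$
A=\{r\in R:\ \chi_i(r)\in\{0,1\}\text{ for all }i\}
$$
is a sesquiad with $R_A=R$, and the $\F_1$-points of $\spec_cA$ are exactly
$\chi_1,\dots,\chi_m$. This holds whether one uses all morphisms of sesquiaded
spaces, the local ones, or the admissible ones.
\end{theorem}

\begin{proof}
A maximal ideal containing two of the kernels would make the two homomorphisms
agree modulo a prime. So by the Chinese remainder theorem $R\to\Z^m$ is onto.
Its kernel $J$ lies in $A$, and $A$ maps onto $\{0,1\}^m$, so $A$ spans $R$. A
morphism $A\to\F_1$ maps the additive group $J$ into $\{0,1\}\subset\Z$, hence
to zero. It therefore factors through $\Z^m$ and is one of the $\chi_i$.

A morphism of sesquiaded spaces $\spec_c\F_1\to\spec_cA$ is a point $E$ with a
morphism $A_E\to\F_1$. The latter extends some $\chi_i$ and maps $S_E$ to
units, so $E$ contains the congruence given by $\chi_i$. That congruence has
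only two classes, so it equals $E$. Conversely, for this $E$ we have
$\chi_i(S_E)=\{1\}$, so $\chi_i$ extends uniquely to $A_E\to\F_1$.

The resulting morphism is admissible by Theorem \ref{base}(a). To see that it
is local, choose $e\in A$ with $\chi_j(e)=\delta_{ij}$. If $a/f\in A_E$ maps to
$1$, then $ef\in A$ and $ea\in S_E$, so $ef/ea$ is an inverse of $a/f$ in
$A_E$.
\end{proof}

\begin{corollary}
Every Chevalley group has a Tits model. So have $\GL_n$, $\Sp_{2n}$ and the
split orthogonal group $\Orth_n$.
\end{corollary}

\begin{proof}
Each $w\in W$ has a representative $n_w\in N(T)(\Z)$. For split reductive
groups this is in \cite[Exp.~XXII, \S3]{SGA3}, and in the three matrix groups
one can take signed permutation matrices. The $n_w$ stay distinct modulo $p$,
since $n_w$ acts by $w$ on the character lattice of $T_{\F_p}$. Apply Theorem
\ref{points} to the coordinate ring and the evaluations at the $n_w$.
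\end{proof}

Here $W$ is the group of automorphisms of $T$ induced by $N(T)$. It equals
$N(T)/T$, except for $\Orth_n$ with $n$ odd, where the quotient has an extra
factor $\{\pm1\}$. No affine model can represent this factor. The integral
points of $T$ and $-T$ all agree modulo $2$, whereas distinct morphisms
$A\to\F_1$ never do.

\section{Closing remarks}
\subsection{Relation to the original proof}\label{relation}
The proof of Theorem \ref{main} in \cite{Dei} first constructs $\ph_\Ga$ on
sections. It applies this to $A\to R_A$ and identifies the target with $R_A$ by
Grothendieck's theorem. To show that $\Ga A\to R_A$ is injective, it localizes
the stalks a second time, at their prime ideals, and uses that the image of
$\spec R_A$ meets every non-empty closed set. The uniqueness in (d) and the
bijection in (e) then take one diagram argument each. In our proof, Lemma
\ref{glue} is no longer than the proof of Grothendieck's theorem, which it
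replaces. After it, $\Ga A$ is a subset of $R_A$ and $\ph_\Ga$ is $\ph$, so the
other steps fall away.

The sheaf $\CR$ and the use of the congruences $E_\p$ are due to Deitmar. The
statement closest to Lemma \ref{glue} is his Lemma 2.4.11, which implies it. It
identifies $\CR$ with the direct image of the structure sheaf of $\spec R_A$.
It is derived from the ring case after the theorem has been proved, and plays
no part in that proof. For integral monoids, one inclusion of \eqref{formula}
is used in the proof of his Proposition 2.4.8.

\subsection{Two questions}
Section 7.2 of \cite{Dei} lists seven open questions. The first and the last
have negative answers.
\begin{enumerate}
\item[1.] The map $\spec_c\Ga A\to\spec_cA$ need not be injective. For
$A=\{0,\pm1\}\subset\Z/15\Z$ all non-zero differences are units, so
$\spec_cA=\{\Delta\}$. As $-1$ and $2$ generate the unit group,
$\Ga A=\{0\}\cup(\Z/15\Z)^\times$. On this sesquiad the prime congruences
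modulo $3$ and modulo $5$ are distinct.
\item[7.] A monoid with connected spectrum need not be conservative, by Example
\ref{exeps}.
\end{enumerate}

{\small
\begin{thebibliography}{KOW03}

\bibitem[Dei13a]{Dei}
A. Deitmar, \emph{Congruence schemes}, Internat. J. Math. {\bf 24} (2013),
no.~2; arXiv:1102.4046.

\bibitem[Dei13b]{Dei2}
A. Deitmar, \emph{Cohomology of congruence schemes}, arXiv:1307.6014.

\bibitem[Gil11]{Gil}
W. D. Gillam, \emph{Localization of ringed spaces}, arXiv:1103.2139.

\bibitem[Har77]{Har}
R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52,
Springer, 1977.

\bibitem[KOW03]{KOW}
N. Kurokawa, H. Ochiai and M. Wakayama, \emph{Absolute derivations and zeta
functions}, Doc. Math., Extra Volume Kato (2003), 565--584.

\bibitem[Lor11]{Lor1}
O. Lorscheid, \emph{The geometry of blueprints. Part I: Algebraic background
and scheme theory}, arXiv:1103.1745.

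\bibitem[Lor12]{Lor2}
O. Lorscheid, \emph{The geometry of blueprints. Part II: Tits-Weyl models of
algebraic groups}, arXiv:1201.1324.

\bibitem[LR23]{LR}
O. Lorscheid and S. Ray, \emph{The topological shadow of $\F_1$-geometry:
congruence spaces}, arXiv:2305.12801.

\bibitem[SGA3]{SGA3}
M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes
in Mathematics 153, Springer, 1970.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\texttt{stacks.math.columbia.edu}.

\end{thebibliography}
}

\end{document}
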